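# A short proof of the deviation bound for the geometric median

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Minsker says that the geometric median of independent, weakly concentrated estimators in a Banach space is exponentially concentrated. In a Hilbert space, the error radius grows by a factor that can be made arbitrarily close to 1. We give a short algebraic proof with the original constants. The median is compared with one explicit point, which in the Hilbert case is its radial projection onto the ball claimed to contain it. The comparison takes two lines and uses no derivative, limit or auxiliary optimization. The same lines apply to approximate medians, to spaces of nonpositive curvature and to $L_q$ for $1<q\le2$.

## 1. Introduction

Suppose that each of $k$ independent estimators falls within distance $\varepsilon$ of an unknown vector $\mu$ with probability at least $1-p$. How far from $\mu$ can their geometric median $\hat\mu$ be? How much geometry does it take to find out?

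Minsker [10, Theorem 3.1] answered the first question, extending the median technique of Nemirovski and Yudin [11] and of Alon, Matias and Szegedy [2]. For $p<\alpha<\frac12$, the event $\|\hat\mu-\mu\|>C_\alpha\varepsilon$ has probability exponentially small in $k$, where

$$
C_\alpha=\frac{1-\alpha}{\sqrt{1-2\alpha}}\ \text{ in a Hilbert space},\qquad
C_\alpha=\frac{2(1-\alpha)}{1-2\alpha}\ \text{ in general}. \tag{1.1}
$$

His proof differentiates the sum of distances at the median. It bounds the derivative through angles in the Hilbert case, and through the subdifferential of the norm in general. The Hilbert space argument is still presented in this form in recent work [1, Appendix A.5]. Kim, Park and Bhattacharya [8] extended the result to spaces with curvature bounded above.

The general constant is known to follow from the triangle inequality, by comparing the median with $\mu$ itself. See Yang [13, Theorem 3.2], Hsu and Sabato [7, Section 7.2] and Cohen et al. [5, Lemma 24]. Arguments of this kind go back to Lopuhaä and Rousseeuw [9]. They do not give the Hilbert constant, which tends to 1 rather than 2 as $\alpha\to0$.

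The closest earlier work is that of Yang [13, Section 3], who locates medians on Riemannian manifolds by comparison with a variable "dominating point". This approach also reaches the smaller constant under nonpositive curvature. It does so by computing the exact minimum of a difference of two distances over a disc, and then analysing the result as the dominating point varies.

The purpose of this note is to make the Hilbert case as easy as the general one. We keep the comparison principle, but fix the comparison point on the sphere of radius $C_\alpha\varepsilon$ about $\mu$. The required estimate then reduces to $a^2+\beta^2\ge2a\beta$. This choice and its verification are our contribution. The triangle inequality argument and the final Chernoff bound are known, and we include their proofs.

Sections 2 and 3 contain the complete proof and rely on no cited result. Section 4 gives two by-products.

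## 2. Geometric median

Let $(\mathbb X,\|\cdot\|)$ be a normed space. A *geometric median* of $x_1,\dots,x_k\in\mathbb X$ is any minimizer of

$$
F(y):=\sum_{j=1}^k\|y-x_j\|.
$$

In [10], $\mathbb X$ is a separable reflexive Banach space, so that a minimizer exists. Our statements hold for every minimizer in any normed space. A complex Hilbert space is regarded as a real one.

Fix $\alpha\in(0,\frac12)$ and put $\beta:=\alpha/(1-\alpha)\in(0,1)$. The constants (1.1) become

$$
\text{(a)}\ \ C_\alpha=\frac1{\sqrt{1-\beta^2}}\ \text{ in a Hilbert space},\qquad
\text{(b)}\ \ C_\alpha=\frac2{1-\beta}\ \text{ in general}.
$$

**Lemma 2.1.** *Let $u$ be a geometric median of $x_1,\dots,x_k$. If $z\in\mathbb X$ and $r>0$ satisfy $\|u-z\|>C_\alpha r$, then*

$$
N:=\#\{j:\|x_j-z\|>r\}>\alpha k .
$$

**Proof.** Translate and rescale so that $z=0$ and $C_\alpha r=1$. Then $\|u\|=1+t$ with $t>0$. We exhibit a point $y$ such that

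$$
\|u-x\|>\|y-x\|+\beta\|u-y\|\qquad\text{whenever }\|x\|\le r. \tag{2.1}
$$

(a) Here $r^2=1-\beta^2$. Take $y=u/\|u\|$, so that $u-y=ty$, and write $a=\|y-x\|$. Then

$$
2\langle y-x,y\rangle=a^2+1-\|x\|^2\ge a^2+\beta^2\ge2a\beta, \tag{2.2}
$$

and therefore

$$
\|u-x\|^2=a^2+2t\langle y-x,y\rangle+t^2>(a+\beta t)^2. \tag{2.3}
$$

(b) Here $2r=1-\beta$. Take $y=0$. Then

$$
\|u-x\|-\|x\|\ge\|u\|-2r=t+\beta>\beta\|u\|.
$$

This proves (2.1) in both cases. Now suppose that $N\le\alpha k$. Apply (2.1) to the $k-N\ge1$ points with $\|x_j\|\le r$, and the triangle inequality to the other $N$ points. Summing gives

$$
F(u)-F(y)>\bigl(\beta(k-N)-N\bigr)\|u-y\|=\frac{\alpha k-N}{1-\alpha}\,\|u-y\|\ge0. \tag{2.4}
$$

This contradicts the minimality of $F(u)$. $\square$

**Remark 2.1.** Geometrically, (2.2) bounds the angle under which the ball of radius $r$ is seen from $y$. The proof in [10] uses the corresponding angle at $u$. When the squared distance is expanded at $u$, the quadratic term works against the desired inequality. That proof therefore takes an infinitesimal step, and must treat separately the points $x_j=u$, where the distance is not differentiable. When it is expanded at $y$, as in (2.3), the quadratic term helps, and the whole step can be taken at once. We never divide by a distance to a data point, so coincident points need no attention.

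## 3. Concentration of the geometric median of independent estimators

For $0<p<\alpha<\frac12$, let

$$
\psi(\alpha;p):=(1-\alpha)\log\frac{1-\alpha}{1-p}+\alpha\log\frac\alpha p .
$$

**Theorem 3.1** (Minsker [10]). *Let $\mu\in\mathbb X$, $\varepsilon>0$ and $0<p<\alpha<\frac12$. Suppose that $\hat\mu_1,\dots,\hat\mu_k$ are independent random elements of $\mathbb X$ with*

$$
\Pr\bigl(\|\hat\mu_j-\mu\|>\varepsilon\bigr)\le p,\qquad j=1,\dots,k. \tag{3.1}
$$

*Then, with $C_\alpha$ as in (1.1), any geometric median $\hat\mu$ of $\hat\mu_1,\dots,\hat\mu_k$ satisfies*

$$
\Pr\bigl(\|\hat\mu-\mu\|>C_\alpha\varepsilon\bigr)\le e^{-k\psi(\alpha;p)}. \tag{3.2}
$$

**Proof.** Let $N=\#\{j:\|\hat\mu_j-\mu\|>\varepsilon\}$. By Lemma 2.1, the event in (3.2) is contained in $\{N>\alpha k\}$. We finish with the usual exponential moment computation [6]. Put $s=\frac{\alpha(1-p)}{p(1-\alpha)}>1$, so that $1-p+ps=\frac{1-p}{1-\alpha}$. Markov's inequality, independence and (3.1) give

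$$
\Pr(N>\alpha k)\le\frac{\mathbb E\,s^N}{s^{\alpha k}}
\le\Bigl(\frac{1-p+ps}{s^\alpha}\Bigr)^k
=\Bigl[\Bigl(\frac p\alpha\Bigr)^{\alpha}\Bigl(\frac{1-p}{1-\alpha}\Bigr)^{1-\alpha}\Bigr]^k
=e^{-k\psi(\alpha;p)}. \tag{3.3}
$$

This proves (3.2). $\square$

**Remark 3.1.**

(a) If $\hat\mu$ is not chosen measurably, the proof gives (3.2) for outer probability.

(b) The version with outliers in [10, Remark 3.1] also follows. Suppose that (3.1) holds only on a fixed set of $(1-\tau)k$ indices, where $0\le\tau<\frac{\alpha-p}{1-p}$. If $N>\alpha k$, more than $(\alpha-\tau)k$ of these indices are counted by $N$. Applying (3.3) to them gives the bound $\exp\bigl(-k(1-\tau)\psi(\frac{\alpha-\tau}{1-\tau};p)\bigr)$.

## 4. Examples

This section records two other settings to which the argument applies. Neither is needed for Theorem 3.1.

### 4.1. Approximate and constrained medians

Numerical methods minimize $F$ only approximately. Bounds for approximate medians with the larger constant in (1.1) appear in [4]. Inequality (2.4) gives one with either constant.

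**Corollary 4.1.** *In the setting of Theorem 3.1, let $F(y)=\sum_j\|y-\hat\mu_j\|$, let $K$ be a convex set containing $\mu$, and let $\eta\ge0$. If $\tilde\mu\in K$ satisfies $F(\tilde\mu)\le\inf_KF+k\eta$, then for every $\gamma\in(p,\alpha)$,*

$$
\Pr\Bigl(\|\tilde\mu-\mu\|>C_\alpha\varepsilon+\frac{1-\alpha}{\alpha-\gamma}\,\eta\Bigr)\le e^{-k\psi(\gamma;p)} .
$$

**Proof.** Suppose that $N\le\gamma k$ and $\|\tilde\mu-\mu\|>C_\alpha\varepsilon$. Inequality (2.4) is invariant under translation and scaling, and its derivation did not use the minimality of $u$. Apply it with $u=\tilde\mu$, $z=\mu$ and $r=\varepsilon$. The point $y$ lies on the segment $[\mu,\tilde\mu]\subseteq K$ and satisfies $\|y-\mu\|\le C_\alpha\varepsilon$. Hence

$$
k\eta\ge F(\tilde\mu)-F(y)>k\,\frac{\alpha-\gamma}{1-\alpha}\bigl(\|\tilde\mu-\mu\|-C_\alpha\varepsilon\bigr).
$$

So the event in the statement forces $N>\gamma k$. Now use (3.3) with $\gamma$ in place of $\alpha$. $\square$

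### 4.2. Nonpositive curvature and uniformly convex norms

Let $(M,d)$ be a metric space and let $\kappa\in(0,1]$. Assume that for all $z,u\in M$ and $\lambda\in(0,1)$ there is a point $y$ with $d(u,y)=(1-\lambda)d(u,z)$ such that, for all $x\in M$,

$$
d(x,y)^2\le\lambda\,d(x,u)^2+(1-\lambda)\,d(x,z)^2-\kappa\lambda(1-\lambda)\,d(u,z)^2. \tag{4.1}
$$

A geometric median is now a minimizer of $\sum_jd(\cdot,x_j)$.

**Corollary 4.2.** *If $\beta^2<\kappa$, then Lemma 2.1 and Theorem 3.1 hold in $(M,d)$ with $C_\alpha=(\kappa-\beta^2)^{-1/2}$.*

**Proof.** Rescale $d$ so that $C_\alpha r=1$. Then $r^2=\kappa-\beta^2$ and $d(u,z)=1+t$ with $t>0$. Take the point $y$ corresponding to $\lambda=1/(1+t)$, so that $d(u,y)=t$. If $d(x,z)\le r$ and $a=d(x,y)$, then (4.1) multiplied by $1+t$ yields

$$
d(x,u)^2\ge a^2+t(a^2+\beta^2)+\kappa t^2>(a+\beta t)^2 .
$$

This is (2.1). Steps (2.4) and (3.3) are unchanged. $\square$

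CAT(0) spaces satisfy (4.1) with $\kappa=1$, where $y$ lies on the geodesic from $z$ to $u$ [12]. We thus recover the nonpositively curved case of the main theorem of [8].

For $1<q\le2$, Ball, Carlen and Lieb [3] showed that the $L_q$ norm and the Schatten $q$-norm satisfy

$$
\tfrac12\bigl(\|v+w\|^2+\|v-w\|^2\bigr)\ge\|v\|^2+(q-1)\|w\|^2\qquad\text{for all }v,w.
$$

The continuous function $\lambda\mapsto\|x-z-\lambda(u-z)\|^2-(q-1)\lambda^2\|u-z\|^2$ is therefore midpoint convex, hence convex. This gives (4.1) with $\kappa=q-1$ and $y=z+\lambda(u-z)$. For example, when $q=\frac32$ and $\alpha=\frac14$, Corollary 4.2 gives the constant $\sqrt{18/7}<1.61$, while (1.1) gives $3$.

## 5. Final remarks

The geometry of the space enters the proof only through (2.1). To obtain Theorem 3.1 in another metric space with a constant $C$, it suffices to find, for each $u$ with $d(u,z)>Cr$, one point $y$ that is closer than $u$ to every point of the ball $B(z,r)$ by more than $\beta\,d(u,y)$. We do not know whether the constants obtained in this way for $L_q$ are optimal.
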